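\documentclass{article}

\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amssymb}
\usepackage{amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\inv}{\mathrm{in}}
\newcommand{\outv}{\mathrm{out}}

\begin{document}

\title{Tight Exponents for Grammar Normal Forms\\Using a Replacement Primitive}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
We determine the exponent of the worst-case size increase in three textbook conversions.
First, removing the chain rules from a context-free grammar of size $n$, and hence putting it into Chomsky normal form, can require size $\Omega(n^2/\log^3 n)$.
This closes a gap between the exponents $3/2$ and $2$ that dates from 1983.
Second, passing from Chomsky to Greibach normal form can require size $\Omega(n^3/\log^4 n)$, against a known upper bound of $O(n^3)$.
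Third, removing the $\varepsilon$-transitions from a finite automaton with $n$ transitions requires $\Theta(n^2)$ transitions in the worst case, with no logarithmic loss.
\end{abstract}

\section{Introduction}

Many algorithms for context-free grammars begin by putting the grammar into \emph{Chomsky normal form}.
Carried out in the right order, every step of this conversion is linear except the removal of \emph{chain rules} $A \rightarrow B$, which may square the size of the grammar~\cite{Lange-2009}.
Whether a better conversion exists is an old question.
Iv\'{a}n, Lelkes, Nagy-Gy\"{o}rgy, Sz\"{o}r\'{e}nyi, and Tur\'{a}n~\cite{Ivan-2014} give the best known lower bound as $\Omega(n^{3/2-\eta})$ for every $\eta > 0$, credit it to a 1983 paper of Blum~\cite{Blum-1983}, and pose the problem of narrowing the gap.
We know of no later improvement.
Theorem~\ref{thm:cnf} shows that the correct exponent is~$2$.

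Two neighboring conversions have had gaps of their own.
A grammar in Chomsky normal form has a \emph{Greibach normal form} of cubic size~\cite{Blum-1999}, while the best lower bound we know of is quadratic~\cite{Kelemenova-1984}.
Theorem~\ref{thm:gnf} shows that the correct exponent is~$3$.
For removing $\varepsilon$-transitions from an automaton, Hromkovi\v{c} and Schnitger~\cite{Hromkovic-2005} came within a factor $\log^2 n$ of the quadratic upper bound.
Theorem~\ref{thm:nfa} removes this factor.

Our constructions have parallels in the work of Hescott, Malchik, and Winslow~\cite{Hescott-2014} on self-assembling polymers.
There a state is a tuple of symbols that can only be replaced in part, and two devices exploit this.
Replacing one symbol at a time lets a few rules drive a much larger family of state changes.
Letting a pair $(a, d)$ stand for the sum $a + d$ lets the pair carry information that neither symbol has alone.
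We use partial replacement to build all of our small grammars and automata, and pairs that stand for their sums to obtain the exact bound for automata.
No theorem of~\cite{Hescott-2014} is needed, and borrowed ideas are credited where they appear.

Three limits on the results should be kept in mind.
As in the earlier polynomial lower bounds for chain rules and $\varepsilon$-transitions, the alphabet grows with $n$, and we do not determine the exponents for a fixed alphabet.
The two bounds for grammars are tight only up to polylogarithmic factors; Theorem~\ref{thm:upper} shows that some loss in the first is unavoidable for grammars that come from automata, as ours do.
Finally, for converting an \emph{arbitrary} grammar to Greibach normal form, a gap remains between our lower bound and the $O(n^4)$ bound of~\cite{Blum-1999}.

\section{Definitions}

Section~\ref{sec:grammars} fixes the size measures for grammars and automata.
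Section~\ref{sec:networks} defines networks and the replacement primitive.
Section~\ref{sec:tail} records a standard tail bound.
Logarithms are in base~$2$.

\subsection{Grammars and automata}
\label{sec:grammars}

The \emph{size} of a context-free grammar is the total number of symbols on both sides of its rules.
Two grammars or automata are \emph{equivalent} if they have the same language.
No language in this paper contains the empty string $\varepsilon$.

A grammar is \emph{chain-free} if it has no rule $A \rightarrow B$ with $B$ a non-terminal and no rule $A \rightarrow \varepsilon$.\footnote{Rules of the second kind must be excluded, since they simulate rules of the first.}
It is in \emph{Chomsky normal form} if every rule is $A \rightarrow BC$ or $A \rightarrow a$, and in \emph{Greibach normal form} if every rule is $A \rightarrow a B_1 \cdots B_j$ with $j \geq 0$.
Here $a$ is a letter and the capitals are non-terminals.
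Splitting long rules and adding one non-terminal per letter puts a chain-free grammar into Chomsky normal form, and increases its size by only a constant factor.

An \emph{automaton} is a nondeterministic finite automaton whose transitions are labeled by letters or by $\varepsilon$.
Its \emph{size} is its number of transitions, and it is \emph{$\varepsilon$-free} if no transition is labeled $\varepsilon$.
The standard construction turns an automaton of size $n$ into an equivalent $\varepsilon$-free one of size $O(n^2)$.

\subsection{Networks}
\label{sec:networks}

A \emph{network} (or rectifier network) is a directed acyclic graph with two disjoint sets of distinguished vertices, called \emph{rows} and \emph{columns}.
Its \emph{size} is its number of edges.
A \emph{box} is a set of rows and columns in which every row reaches every column.
Edges will serve as chain rules or as $\varepsilon$-transitions.

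Our primitive replaces the symbols of a tuple one at a time while keeping a running sum.
For inner products modulo~$2$ it is the known network for Sylvester matrices~\cite{Ivan-2014,Jukna-2013}.

\begin{lemma}
\label{lem:replace}
Let $X$ and $Y$ be sets of at most $r$ symbols, let $\varphi$ map $X \times Y$ to an abelian group, and let $C$ be a finite subset of the group.
There is a network of size at most $d r^{d+1} |C|$, with rows $X^d \times C$ and columns $Y^d \times C$, in which $(x, \gamma)$ reaches $(y, \gamma')$ if and only if
$\gamma' = \gamma + \sum_{i=1}^{d} \varphi(x_i, y_i)$ and every partial sum $\gamma + \sum_{i \leq j} \varphi(x_i, y_i)$ lies in $C$.
\end{lemma}

\begin{proof}
For $0 \leq j \leq d$, let layer $j$ be a copy of $Y^j \times X^{d-j} \times C$.
An edge from layer $j-1$ to layer $j$ replaces the $j$th symbol $x_j$ by some $y_j$ and adds $\varphi(x_j, y_j)$ to the last entry.
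Each layer has at most $r^d|C|$ vertices, each of out-degree at most $r$.
\end{proof}

\subsection{A tail bound}
\label{sec:tail}

Suppose that among $m$ events, any $j$ hold simultaneously with probability at most $p^j$, for every $j$.
Then for every positive $R \geq 6pm$,
\begin{equation}
\label{eq:tail}
\mathrm{Prob}[\text{at least $R$ of the events hold}] \leq 2^{-R}.
\end{equation}
Indeed, with $j = \lceil R \rceil$ the probability is at most $\binom{m}{j} p^j \leq (epm/j)^j \leq 2^{-j}$.

\section{The Cost of Normal Forms}
\label{sec:normal-forms}

Blum~\cite{Blum-1983} and Iv\'{a}n et al.~\cite{Ivan-2014} work with languages of strings of length three and two, respectively.
Here we use long strings and reach the exponent of the standard conversion:

\begin{theorem}
\label{thm:cnf}
For every sufficiently large $n$, there is a right-linear grammar of size at most $n$ such that every equivalent chain-free grammar, and in particular every equivalent grammar in Chomsky normal form, has size $\Omega(n^2/\log^3 n)$.
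\end{theorem}

The language tests an inner product between each two adjacent letters.
A lower bound for automata such as that of~\cite{Hromkovic-2005} does not carry over to grammars, for two reasons.
A grammar may parse the string in any order, and one of its rules may treat a whole class of letters at once.

We deal with both in two steps.
First, each letter shows its two neighbors different vectors, related so irregularly that no large class of letters is convenient on both sides (Lemma~\ref{lem:permutations}).
Second, we show that a parse tree of any shape must use rules that apply to very few strings.

\begin{lemma}
\label{lem:permutations}
Let $k \geq 1$ and $N = 2^k$.
There are permutations $\pi_1, \dots, \pi_k$ of $\mathbb{F}_2^k$ such that for all affine subspaces $P$ and $Q$,
$$|\{(x, i) : x \in Q,\ \pi_i(x) \in P\}| \leq \max\left(6k|P||Q|/N,\ 5k^2\right).$$
\end{lemma}

\begin{proof}
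Choose the permutations independently and uniformly.
Any $j$ of the $k|Q|$ events $\pi_i(x) \in P$ hold simultaneously with probability at most $(|P|/N)^j$.
By~\eqref{eq:tail}, a given pair $P, Q$ violates the bound with probability at most $2^{-5k^2}$.
An affine subspace is the affine hull of $k+1$ points, so there are at most $2^{2k^2+2k} < 2^{5k^2}$ pairs.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cnf}]
Fix $k$, $N = 2^k$, and the permutations of Lemma~\ref{lem:permutations}.

\textbf{The language.}
A letter is a triple $a = (b, x, i) \in \mathbb{F}_2 \times \mathbb{F}_2^k \times \{1, \dots, k\}$.
Call $b$ its \emph{check bit}, and let $\inv(a) = x$ and $\outv(a) = \pi_i(x)$.
A pair of letters $aa'$ is \emph{legal} if the check bit of $a'$ equals $\langle \outv(a), \inv(a') \rangle$.
The language consists of the non-empty strings in which every adjacent pair is legal.

Apply Lemma~\ref{lem:replace} with $X = Y = C = \mathbb{F}_2$, $d = k$, and $\varphi$ equal to multiplication.
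Make each vertex a non-terminal and each edge a chain rule, and add a start symbol $S$.
For each letter $a = (b, x, i)$, add the rules $K \rightarrow aR$, $K \rightarrow a$, $S \rightarrow aR$, and $S \rightarrow a$, where $K$ is the column $(x, b)$ and $R$ is the row $(\pi_i(x), 0)$.
This right-linear grammar generates the language and has size $O(kN)$.

Now let $\mathcal{G}$ be an equivalent grammar in Chomsky normal form with $m$ rules.
We prove that $m = \Omega(N^2/k)$.
Taking $k$ as large as $n$ allows then gives the theorem.

\textbf{Frames.}
A \emph{frame} is a pair $(P, Q)$ of affine subspaces with $|P||Q| = N$.
In a string $a_1 a_2 \dots a_T$, \emph{gap $j$} lies between $a_j$ and $a_{j+1}$, and it \emph{fits} the frame if $\outv(a_j) \in P$ and $\inv(a_{j+1}) \in Q$.

Suppose $X$ and $Y$ are non-empty sets of letters such that every pair in $XY$ is legal.
Let $P$ be the affine hull of $\outv(X)$, and let $Q$ be the space of vectors orthogonal to all differences of points of $P$.
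Then $(P, Q)$ is a frame.
For $a' \in Y$, the inner product with $\inv(a')$ is constant on $\outv(X)$, so $\inv(Y) \subseteq Q$.

For a non-terminal $A$, let $X$ be the set of letters that immediately precede the yield of a node labeled $A$ in some complete parse tree.
Let $Y$ be the set of first letters of strings derived from $A$.
Exchanging subtrees shows that every pair in $XY$ is legal.
So $A$ has a \emph{left frame}: in every parse tree, the gap just before the yield of a node labeled $A$, if there is such a gap, fits this frame.
(If $X$ or $Y$ is empty, any frame will do.)
In the same way $A$ has a \emph{right frame}, which the gap just after the yield always fits.

\textbf{Three unlikely events.}
Let $T = 2k+2$.
Form a random string $a_1 \dots a_T$ of the language by choosing the pairs $(x, i)$ of its letters independently and uniformly.
The first check bit is $0$ and the others are forced.
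Both $\inv(a_j)$ and $\outv(a_j)$ are uniform, so a given gap fits a given frame with probability $1/N$.

Fix one parse tree for each string.
For each rule $A \rightarrow BC$ and position $j$, consider the event that the rule is applied at a node of one of the following types:
\begin{enumerate}
\item The node spans exactly positions $j$ and $j+1$, where $2 \leq j \leq T-2$.
\item The node spans $j, \dots, T$ and its left child spans only $j$, where $2 \leq j \leq T-1$.
\item The node spans $1, \dots, j$ and its right child spans only $j$, where $2 \leq j \leq T-1$.
\end{enumerate}

In an event of type~1, gaps $j-1$ and $j+1$ fit the left and right frames of $A$.
These gaps involve four distinct positions, so the event has probability at most $1/N^2$.
Give it \emph{weight}~$1$.

For type~2, let $(P, Q)$ and $(P', Q')$ be the left frames of $A$ and $C$.
For type~3, let them be the right frames of $B$ and $A$.
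In either case gap $j-1$ fits $(P, Q)$ and gap $j$ fits $(P', Q')$.
Applying Lemma~\ref{lem:permutations} to the letter $a_j$, the event has probability at most
$$\frac{|P|}{N} \cdot \frac{\max(6k|P'||Q|/N,\ 5k^2)}{kN} \cdot \frac{|Q'|}{N} = \frac{1}{N^2} \max\left(6,\ \frac{5k|Q'|}{|Q|}\right).$$
Give it weight $\min(1/6,\ |Q|/(5k|Q'|))$.

There are at most $3Tm$ events, and for each the product of weight and probability is at most $1/N^2$.
So the expected total weight of the events that occur is at most $3Tm/N^2$.

\textbf{Every parse tree is heavy.}
We claim that the total weight is always at least $1/10$.
This is clear if an event of type~1 occurs, so suppose none does.
Every node spanning at least two positions has a node spanning exactly two in its subtree, and therefore spans position $1$ or position $T$.

It follows that the left child of a node spanning $j, \dots, T$ with $2 \leq j < T$ spans only $j$.
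Likewise the right child of a node spanning $1, \dots, j$ with $2 \leq j < T$ spans only $j$.
One child of the root spans at least $k+1$ positions.
Its subtree therefore gives $k$ events at consecutive positions, all of type~2 or all of type~3.

In this sequence, the frame $(P', Q')$ at one position is the frame $(P, Q)$ at the next.
So the product of the $k$ ratios $|Q|/|Q'|$ telescopes and is at least $2^{-k}$.
By the inequality of arithmetic and geometric means, their sum is at least $k/2$.
Either one of these events has weight $1/6$, or their weights sum to at least $(k/2)/(5k) = 1/10$.
This proves the claim, and so $m \geq N^2/(30T) = \Omega(N^2/k)$.
\end{proof}

Blum and Koch~\cite{Blum-1999} prove that every grammar of size $n$ in Chomsky normal form has an equivalent grammar of size $O(n^3)$ in Greibach normal form.
Their exponent is also the right one:

\begin{theorem}
\label{thm:gnf}
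For every sufficiently large $n$, there is a grammar in Chomsky normal form of size at most $n$ such that every equivalent grammar in Greibach normal form has size $\Omega(n^3/\log^4 n)$.
\end{theorem}

\begin{proof}
The language involves three variables, each with $N = 2^k$ values: a window of bits that changes by one bit at a time, a later value of this window, and a color.
Each rule of the small grammar depends on only one of them, while a grammar in Greibach normal form needs rules depending on all three.

\textbf{The language.}
Let $k \geq 2$.
For a bit string $w = w_1 \dots w_{T+k}$ with $T \geq 2$, define the \emph{windows} $W_i = w_{i+1} \dots w_{i+k}$ for $0 \leq i \leq T$, and let
$$\mathrm{code}(w) = W_T\, (w_1, w_{k+1}) (w_2, w_{k+2}) \dots (w_T, w_{k+T}).$$
These strings form a language $L$ over six letters: two bits and four pairs.
Let $L'$ be obtained from $L$ by giving each letter of each string any of $N$ colors.

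For each of the six letters $\sigma$, take a non-terminal $X_\sigma$ with $N$ rules, producing the colored copies of $\sigma$.
For all bits $a, a', c, c'$ and all bit strings $v$ of the indicated lengths, add the rules
\begin{align*}
S &\rightarrow X_v A_v && (|v| = k), &
X_{vc} &\rightarrow X_v X_c && (1 \leq |v| < k), \\
A_{vc} &\rightarrow A_{av} X_{(a, c)} && (|v| = k-1), &
A_{vcc'} &\rightarrow X_{(a, c)} X_{(a', c')} && (|v| = k-2).
\end{align*}
Ignoring colors, $X_v$ derives $v$, and $A_v$ derives the sequences of pairs belonging to strings $w$ with last window $v$.
So this grammar generates $L'$, and it has size $O(N)$.

In a grammar for $L'$ in Greibach normal form, each rule contains exactly one letter.
The rules whose letter has a given color form a grammar for a copy of $L$, and these $N$ grammars have no rules in common.
So it suffices to prove that a grammar for $L$ in Greibach normal form has size $m = \Omega(N^2/k^4)$.

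\textbf{Tails determine two windows.}
A \emph{tail} is a non-empty suffix of the sequence $B_1 \cdots B_j$ in some rule $A \rightarrow aB_1 \cdots B_j$.
There are at most $m$ tails.
For $k \leq i$ and $i + k \leq j \leq T$, write $\mathrm{code}(w) = z_1 z_2 z_3$, where $z_2$ consists of pairs $i+1, \dots, j$.
A tail $\beta$ \emph{covers} $(i, j)$ in $w$ if the start symbol derives $z_1 \beta z_3$ and $\beta$ derives $z_2$.
We claim that $\beta$ alone then determines $W_i$ and $W_j$.

Fix one string $z$ of at least $k$ pairs derived from $\beta$.
Whenever $\beta$ covers $(i, j)$ in $w$, the string $z_1 z z_3$ is in $L$.
The second entries of the last $k$ pairs of $z_1$ spell $W_i$, and in any string of $L$ they are repeated as the first entries of the next $k$ pairs.
So $W_i$ can be read from $z$.
Similarly, list the first entries of the pairs in $z_3$, followed by the $k$ leading bits of $z_1$.
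This list begins with $W_j$.
Since $z_1 z z_3 \in L$, it also begins with the second entries of the last $k$ pairs of $z$.
So $W_j$ can be read from $z$ as well.

\textbf{Counting.}
Let $T = 2k^2 + k$ and choose $w$ uniformly.
After $2k$ steps, a leftmost derivation of $\mathrm{code}(w)$ has produced $k$ bits and $k$ pairs, followed by a concatenation of at most $2k$ tails.
These tails derive the remaining $2k^2$ pairs, so one of them covers some $(i, j)$.
For fixed $\beta$, $i$, and $j$, this has probability at most $1/N^2$, because the windows $W_i$ and $W_j$ are disjoint.
So $1 \leq mT^2/N^2$, and $m \geq N^2/(9k^4)$.
\end{proof}

\section{Positive Results for Finite Automata}

The grammars of Theorem~\ref{thm:cnf} are automata written as grammars.
Here we show that no such example can give a lower bound of $\Omega(n^2)$ for Chomsky normal form.
The proof combines random sampling of vertices, as in Ullman and Yannakakis~\cite{Ullman-1991}, with Lupanov's tabulation of all subsets of small blocks~\cite{Lupanov-1956}.

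\begin{theorem}
\label{thm:upper}
Every automaton of size $n$ that rejects $\varepsilon$ has an equivalent grammar in Chomsky normal form of size $O(n^2 \log\log\log n / \log\log n)$.
\end{theorem}

\begin{proof}
Using binary trees of $\varepsilon$-transitions, make every state have at most two incoming and two outgoing transitions.
There are still $O(n)$ states and transitions.
Let $E$ be the set of transitions that read letters, and let $a_e$ be the letter read by $e \in E$.
For each pair $(e, e')$ in $E$ such that an $\varepsilon$-path, possibly empty, leads from the end of $e$ to the start of $e'$, fix one simple such path.

\textbf{Marking states.}
Let $\ell = \lfloor \log\log n \rfloor - 2$ and $p = (\ln \ell)/\ell$, and mark each state independently with probability $p$.
Call a pair \emph{direct} if none of the first $\ell$ states of its path is marked.
Only $O(n 2^\ell)$ pairs have paths with fewer than $\ell$ states, and each other pair is direct with probability at most $(1-p)^\ell \leq 1/\ell$.
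By Markov's inequality, some marking has $O(pn)$ marked states and $O(n^2/\ell)$ direct pairs.

For a marked state $h$, let $E_h$ be the set of $e \in E$ whose end reaches $h$ by fewer than $\ell$ $\varepsilon$-transitions.
Then $|E_h| \leq 2^{\ell+1} \leq (\log n)/2$.

\textbf{The grammar.}
For each marked or initial state $h$, let $F_h$ be the set of $e \in E$ whose start is reachable from $h$ by an $\varepsilon$-path.
For each $e \in E$, let $F_e$ be the set of $e'$ such that $(e, e')$ is direct.
For each of these $O(n)$ sets $F$, create a non-terminal $[F]$ with the following rules:
\begin{enumerate}
\item $[F] \rightarrow a_e$, for each $e \in F$ whose end reaches an accepting state by an $\varepsilon$-path.
\item $[F] \rightarrow B_{\{e\}} [F_e]$, for each $e \in F$.
\item $[F] \rightarrow B_{F \cap E_h} [F_h]$, for each marked $h$ with $F \cap E_h \neq \emptyset$.
\end{enumerate}
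Each non-terminal $B_Y$ that appears has the rules $B_Y \rightarrow a_e$ for $e \in Y$.

Two successive letter transitions $e, e'$ of a run either form a direct pair, or satisfy $e \in E_h$ and $e' \in F_h$ for some marked $h$.
Conversely, either condition lets $e'$ follow $e$.
By induction on length, $[F]$ derives exactly the labels of the paths that begin with a transition of $F$ and end in an accepting state.
The start symbol is $[F_h]$ for the initial state $h$.

The sets $F$ have total size $O(pn^2)$, which bounds the rules of the first two kinds.
There are $O(n \cdot pn)$ rules of the third kind.
Each $E_h$ has at most $\sqrt{n}$ subsets, so the non-terminals $B_Y$ have $O(n^{3/2} \log n)$ rules in all.
The grammar therefore has size $O(pn^2)$.
\end{proof}

\section{Negative Results for Finite Automata}

If the result of the conversion must itself be an automaton, the best previous lower bound is $\Omega(n^2/\log^2 n)$:

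\begin{theorem}[\cite{Hromkovic-2005}]
There are languages over $N$ letters that have automata of size $O(N \log N)$ but whose $\varepsilon$-free automata have size $\Omega(N^2)$.
\end{theorem}

We prove that, in contrast with Theorem~\ref{thm:upper}, nothing beyond a constant factor can be saved.

\begin{theorem}
\label{thm:nfa}
For every sufficiently large $n$, there is an automaton of size at most $n$, accepting a finite language, such that every equivalent $\varepsilon$-free automaton has size $\Omega(n^2)$.
\end{theorem}

The obstacle is that a network like that of Section~\ref{sec:normal-forms} spends a factor $\log N$ on its layers.
We instead use a chain of networks whose sizes have a convergent sum.
At each network, an $\varepsilon$-free automaton must either hold one adjacent letter in its state or guess part of the other.
A central network forces it to hold much of a letter (Lemma~\ref{lem:center}).
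Moving outward, guessing is then too expensive, so it must hold each successive letter more precisely (Lemma~\ref{lem:amplify}), until it holds a letter with $\Omega(n)$ values while reading another.

In all of these networks a pair $(x, y)$ stands for its sum.
Strict convexity makes the sum the only possible midpoint of a path, an idea that goes back to Behrend~\cite{Behrend-1946}.
Kosowski, Uzna\'{n}ski, and Zuzic~\cite{Kosowski-2019} similarly store a table at the midpoints of unique shortest paths.

\textbf{Sum networks.}
Fix a constant $d$.
For $r \geq 2$, let $P = \{0, \dots, r-1\}^d$ and $Z = \{0, \dots, 2r-2\}^d$, and let $C$ be the set of integers of absolute value at most $8dr^2$.
Let $U$, $W$, and $H$ be finite sets, let $h : Z \times U \rightarrow H$ and $f : Z \times H \times W \rightarrow \{0, 1\}$, and write $F(s, u, w) = f(s, h(s, u), w)$.
A \emph{query} is an element of $P \times W$, and a \emph{check} is an element of $C \times \{0, 1\}$.
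Norms are Euclidean.

\begin{lemma}
\label{lem:sum}
There is a network of size $O(r^{d+3}(|U| + |H||W|))$ whose rows are $P \times U$ and whose columns are the pairs of a query and a check, in which $(x, u)$ reaches $(y, w, \beta, b)$ if and only if some $s \in Z$ satisfies
$$\beta \leq \|x+y\|^2 - \|s-x-y\|^2 \quad \text{and} \quad b = F(s, u, w).$$
\end{lemma}

\begin{proof}
The right side of the inequality equals $\sum_i (2s_i x_i - s_i^2) + \sum_i 2 s_i y_i$, and all partial sums of this expression lie in $C$.
For each $u$, take a network from Lemma~\ref{lem:replace} that replaces $x$ by $s$ and adds the first sum.
Its vertex $(x, 0)$ is the row $(x, u)$.
For each $(w, b)$, take a network that replaces $s$ by $y$ and adds the second sum.

Join each last-layer vertex $(s, \gamma)$ of network $u$ to a new vertex $(s, \gamma, h(s, u))$.
For each $w$, join each new vertex $(s, \gamma, g)$ to the first-layer vertex $(s, \gamma)$ of network $(w, f(s, g, w))$.
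Finally, join each last-layer vertex $(y, \gamma)$ of network $(w, b)$ to the column $(y, w, \gamma, b)$ and, if $\gamma - 1 \in C$, to the last-layer vertex $(y, \gamma-1)$.
Since $|Z| = O(r^d)$ and $|C| = O(r^2)$, the size is as claimed.
\end{proof}

The \emph{correct check} for a row $(x, u)$ and a query $(y, w)$ is $(\|x+y\|^2, F(x+y, u, w))$.
Taking $s = x+y$ shows that the row reaches the column formed by the query and its correct check.
The row and query are a \emph{tight pair} of a box if the box contains both the row and this column.
Lemma~\ref{lem:sum} immediately gives:
\begin{itemize}
\item[($*$)] If $(x, u)$ and $(y, w)$ are a tight pair of a box and $(x', u')$ is any row of the box, then $\|x'+y\| \geq \|x+y\|$.
If equality holds, then $F(x'+y, u', w) = F(x+y, u, w)$.
\end{itemize}

A sum network is \emph{$(A, \delta)$-thin} if the tight pairs of each box can be divided into \emph{held} and \emph{guessed} pairs so that
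\begin{enumerate}
\item each query is in at most $A$ held pairs, and
\item each row forms guessed pairs with at most a $\delta$ fraction of all queries.
\end{enumerate}

\begin{lemma}
\label{lem:center}
Let $d$ be fixed, let $r$ be sufficiently large, and let $|U| = |W| = |H| = 1$.
For some $f$, the sum network is $(D, D/r^d)$-thin, where $D = O(r^{d/3} \log^{2/3} r)$.
\end{lemma}

\begin{proof}
Omit $u$, $w$, and $h$ from the notation.
Let $M = O(r^{d+2})$ be the total number of rows and columns, and let $t = 5\log(3M)$ and $D = (t^2|Z|)^{1/3}$.
For large $r$ we have $t \leq D$.

\textbf{Boxes have few sums.}
The \emph{sums} of a set of rows and columns are the vectors $x + y$ for which it contains a row $x$ and a column $(y, \|x+y\|^2, b)$.
They do not depend on $f$.
If the set is a box, then $f(x+y) = b$ for each such row and column.
So for uniformly random $f$, a set with $\sigma$ distinct sums is a box with probability at most $2^{-\sigma}$.
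Since $\sum_{v \geq 1} M^v 2^{-tv/5} = 1/2$, we can fix $f$ so that, for every $v$, every box with $v$ vertices has at most $tv/5$ distinct sums.

\textbf{Boxes have few tight pairs.}
Fix a box, and view its tight pairs as the edges of a bipartite graph on rows and queries.
By~($*$), all edges at a query use the same column.
If $(x, y)$ and $(x', y')$ are edges, then~($*$) also gives
$$\|x+y\|^2 + \|x'+y'\|^2 \leq \|x'+y\|^2 + \|x+y'\|^2,$$
that is, $\langle x-x', y-y' \rangle \leq 0$.
If $x - y = x' - y'$, this forces $x = x'$ and $y = y'$.
So distinct edges have distinct differences, and there are at most $(2r-1)^d = |Z|$ edges.

\textbf{Sampling.}
Suppose some subgraph with $e \geq 1$ edges has minimum degree at least $D$.
Each of its sides has at most $e/D$ vertices.
Distinct edges with the same sum share no vertex, so at most $e^2/(2D)$ unordered pairs of edges have the same sum.

Keep each vertex independently with probability $p = t/D$.
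The expected number of kept vertices is at most $2te/D^2$.
The number of distinct sums of kept edges is at least the number of kept edges minus the number of kept pairs of edges with the same sum.
Its expectation is therefore at least
$$p^2 e - \frac{p^4 e^2}{2D} = \frac{t^2 e}{D^2}\left(1 - \frac{t^2 e}{2D^3}\right) \geq \frac{t^2 e}{2D^2} > \frac{t}{5} \cdot \frac{2te}{D^2}.$$
So in some outcome $v$ vertices are kept and have more than $tv/5$ distinct sums.
Replacing each kept query by its column gives a box, contradicting the choice of $f$.

Hence the graph can be emptied by repeatedly deleting a vertex of degree less than $D$.
Call an edge held if it is deleted with its query, and guessed if it is deleted with its row.
\end{proof}

This lemma has a consequence of independent interest.
Iv\'{a}n et al.~\cite{Ivan-2014} ask how large a cover of a network by boxes may have to be, and obtain the exponent $3/2$.
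(Bernstein et al.~\cite{Bernstein-2026} prove superlinear bounds even for networks of polynomial depth; covers correspond to depth two.)

\begin{corollary}
For every $\eta > 0$, there are networks of arbitrarily large size $n$ such that any family of boxes covering all reachable row--column pairs has total cardinality $\Omega(n^{5/3-\eta})$.
\end{corollary}

\begin{proof}
In Lemma~\ref{lem:center}, a box with $v$ vertices has at most $Dv$ tight pairs, and each of the $r^{2d}$ pairs $(x, y)$ is tight in some box of the cover.
So the total cardinality is at least $r^{2d}/D$, while $n = O(r^{d+3})$.
Take $d$ large.
\end{proof}

The next lemma gives networks with any desired number of rows, in which the cost per row depends essentially only on $r$.

\begin{lemma}
\label{lem:amplify}
Let $\rho$ be sufficiently large, and let $r$ be a power of two with $2 \leq r \leq \rho$.
Let $d = 40$, $t = 40 \log r$, $|U| \leq \rho^{86}$, $|H| = \rho$, and $|W| = \rho^{41}$.
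For some $h$ and $f$, the sum network is $(2t^2, 200/r^{40})$-thin.
\end{lemma}

\begin{proof}
Note that $|P| = r^{40} = 2^t$, $|Z| \leq 4^t$, and $t \leq 40 \log \rho$.

\textbf{Choosing the tables.}
We choose $h$ and $f$ with the following properties:
\begin{enumerate}
\item[(a)] For each set $U'$ of $2t$ elements of $U$, at most $172$ vectors $s \in Z$ have $|h(s, U')| < t$.
\item[(b)] For each set $I$ of $t$ elements of $Z \times H$, the function $f(\cdot, \cdot, w)$ is constant on $I$ for at most $12|W|/2^t$ values of $w$.
\end{enumerate}

Take $h$ uniformly at random, fix $s$ and $U'$, and reveal the $2t$ values $h(s, u)$ in turn.
If fewer than $t$ are distinct, then at least $t$ repeat an earlier value.
This has probability at most $2^{2t}(2t/\rho)^t = (8t/\rho)^t$, independently for different $s$.
So (a) fails with probability at most
$$|U|^{2t} \left(|Z| (8t/\rho)^t\right)^{173} \leq \left((32t)^{173}/\rho\right)^t < 1.$$

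Take $f$ uniformly at random and fix $I$.
Independently for each $w$, the function is constant on $I$ with probability $2^{1-t}$.
Since $12|W|/2^t \geq 12\rho$, the bound~\eqref{eq:tail} shows that $I$ violates (b) with probability at most $2^{-12\rho}$.
There are only $2^{O(\log^2 \rho)}$ sets $I$, so some $f$ satisfies~(b).

\textbf{Dividing the tight pairs.}
Fix a box with at least one row, and let $U_x$ be the set of $u$ such that $(x, u)$ is in the box.
For $y \in P$, let $R_y$ be the set of rows $(x, u)$ of the box that minimize $\|x+y\|$, and let
$$I_y = \{(x+y,\ h(x+y, u)) : (x, u) \in R_y\}.$$
By~($*$), if $(x, u)$ and $(y, w)$ are a tight pair, then $(x, u) \in R_y$ and $f(\cdot, \cdot, w)$ is constant on $I_y$.
Call the pair held if $|I_y| < t$ and $|U_x| < 2t$, and guessed otherwise.

If $|I_y| < t$, then fewer than $t$ vectors $x$ occur in $R_y$.
So each query is in at most $2t^2$ held pairs.

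Now fix a row $(x, u)$.
By~(b), its tight pairs with $|I_y| \geq t$ involve at most a $12/2^t$ fraction of the queries.
Its other guessed pairs have $|U_x| \geq 2t$ and $|I_y| < t$.
For these, $R_y$ contains all of $\{x\} \times U_x$, and so $|h(x+y, U_x)| < t$.
By~(a), this happens for at most $172$ of the $2^t$ vectors $y$.
The total fraction is at most $184/2^t$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:nfa}]
Let $\rho$ be a large power of two and $N = \rho^{86}$.
We give an automaton of size $O(N)$ for which the lower bound is $\Omega(N^2)$.
This suffices, because successive values of $N$ differ by a constant factor.

\textbf{The networks.}
Let $r_0 = r_1 = \rho$.
For $j \geq 1$, let $r_{j+1}$ be the least power of two that is at least $\sqrt{r_j}$, until $r_J = 2$ is reached.
Then set $r_{J+1} = 1$.
We have $r_{j-1} \leq 2r_j^2$ for $1 \leq j \leq J+1$, and $\sum_{j \geq 1} 1/r_j \leq 2$.
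Let $N_j = N/r_j^5$, a power of two that is at least $\rho^{81}$, and let $V_j$ be a set of $N_j$ \emph{values}.

Let $M_0$ be the network of Lemma~\ref{lem:center} with $d = 81$ and $r = \rho$.
Identify both its rows and its queries with $V_1$.
It has size $O(\rho^{84})$, and $D \leq \rho^{28}$.

For $1 \leq j \leq J$, let $M_j$ be the network of Lemma~\ref{lem:amplify} with $r = r_j$ and $|U| = N_j/r_j^{40}$.
Identify its rows with $V_j$.
Its number of queries is a power of two that is at most $\rho^{81}$.
So we can assign a query to each value in $V_{j+1}$, using all queries equally often.
By Lemma~\ref{lem:sum}, $M_j$ has size $O(r_j^3 N_j + \rho^{85}) = O(N/r_j)$.

\textbf{The automaton.}
Each string of the language has one letter at each of the positions
$$-(J+1),\ \dots,\ -2,\ -1,\ 1,\ 2,\ \dots,\ J+1.$$
The gap between $-1$ and $1$ is tested by $M_0$.
The gap between $j$ and $j+1$ and the gap between $-j$ and $-(j+1)$ are tested by separate copies of $M_j$.

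A letter at position $\pm j$ consists of its position, a value $z \in V_j$, and a check of $M_{j-1}$.
In the gap on its inner side, it \emph{names} the column of $M_{j-1}$ formed by the query of $z$ and this check.
In the gap on its outer side, if $j \leq J$, it names the row $z$ of $M_j$.
The one exception is that a letter at position $-1$ has no check, and names the \emph{row} $z$ of $M_0$ on its inner side.
A string is in the language if, in every gap, the named row reaches the named column.

To accept this language, turn the edges of all the networks into $\varepsilon$-transitions, reversing those to the left of position $-1$.
Each letter gives one transition, from the vertex it names on its left to the vertex it names on its right.
A new initial state and a new accepting state serve at the two ends.
There are $O(N_j r_{j-1}^2) = O(N/r_j)$ letters at position $\pm j$, so the total size is $O(N)$.

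\textbf{A random accepted string.}
Consider an equivalent $\varepsilon$-free automaton with $m$ transitions, and delete the states that lie on no accepting run.
All accepted strings have the same length, so a state that occurs in one gap occurs nowhere else.
Any letter entering such a state can be followed by any letter leaving it.
So the rows and columns that these letters name in the gap form a box.
For each state, fix the division of the tight pairs of its box given by Lemma~\ref{lem:center} or~\ref{lem:amplify}.

Choose the values at all positions independently and uniformly, and use the correct check in every gap.
The resulting string is accepted; fix one accepting run for each outcome.
In every gap, the row and query form a tight pair of the box of the state visited there.

If the pair in the central gap is held, choose the right side of the string, and otherwise choose the left side.
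In both cases, the central state and the innermost value on the chosen side leave at most $D$ possibilities for the innermost value on the other side.
On the chosen side, let $j \geq 1$ be least such that the pair in the gap tested by $M_j$ is guessed, with $j = J+1$ if there is none.
\emph{Charge} the outcome to the transition of the run that reads position $\pm j$ on that side.

\textbf{Each transition is rarely charged.}
Let $A_0 = D$, and let $A_j = 2(40 \log r_j)^2 = O(r_j)$ for $1 \leq j \leq J$.
Fix a transition that reads position $\pm j$.
It determines a value at this position and the states in the adjacent gaps.
An outcome charged to it satisfies the following conditions:
\begin{enumerate}
\item The value at this position is the determined one.
\item The value at the neighboring position on the inner side lies in a fixed set of at most $A_{j-1}$ of its $N_{j-1}$ possibilities. (Recall that $N_0 = N_1$.)
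\item If $j \leq J$, the value at the neighboring position on the outer side lies in a fixed set containing at most a $200/r_j^{40}$ fraction of its possibilities.
\end{enumerate}
These values are independent, and $200/r_{J+1}^{40} \geq 1$.
So the transition is charged with probability at most
$$\frac{1}{N_j} \cdot \frac{A_{j-1}}{N_{j-1}} \cdot \frac{200}{r_j^{40}} = \frac{200}{N^2} \cdot \frac{A_{j-1}\, r_{j-1}^5}{r_j^{35}}.$$
For $j = 1$, the last numerator is at most $\rho^{33} = r_1^{33}$.
For $j \geq 2$, it is $O(r_{j-1}^6) = O(r_j^{12})$.
So each transition is charged with probability $O(1/N^2)$, with an absolute constant.
Every outcome is charged to some transition, and therefore $m = \Omega(N^2)$.
\end{proof}

\end{document}
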